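\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dt}{\delta}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dimnuc}{\dim_{\mathrm{nuc}}}
\newcommand{\CA}{$C^*$-algebra}

\title{A short proof of the tracial Toms--Winter theorem\\ of Fu and Lin}
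\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fu and Lin proved that, for a unital separable simple infinite dimensional
\CA, asymptotic tracial approximation by \CA s of nuclear dimension at most
$n$, for some $n$, is equivalent to asymptotic tracial approximation by simple
nuclear $\cZ$-stable \CA s. We give a short proof. It rests on one principle:
for suitable classes, approximation by each class implies approximation by
their intersection.
\end{abstract}

\section{Introduction}

A unital separable simple nuclear \CA\ of infinite dimension has finite
nuclear dimension \cite{WZ} exactly when it absorbs the Jiang--Su algebra
$\cZ$ \cite{JS}. This equivalence was predicted by Toms and Winter. One
direction is due to Winter \cite{W12}, and the other to Castillejos, Evington,
Tikuisis, White and Winter \cite{CETWW}.

Tracial approximation goes back to Lin \cite{Lin}. Fu and Lin \cite{FL}
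introduced an asymptotic form of it and proved a tracial version of the
equivalence above, which applies also to non-nuclear algebras. Let $A$ be
unital, separable, simple and infinite dimensional. By
\cite[Theorem 9.3]{FL}, $A$ is asymptotically tracially in $\cN_n$ (nuclear
dimension at most $n$) for some $n$ if and only if it is asymptotically
tracially in the class of nuclear $\cZ$-stable \CA s. On both sides the
approximating algebras may be taken separable and simple. Moreover, it is
enough to have nuclear approximations and, separately, $\cZ$-stable ones.
Further permanence properties of the notion were studied in \cite{FF,FW}, but
we know of no other proof of this theorem. The purpose of this note is to give
a short one (Theorem \ref{Tmain}).

The difficulty is that \cite{W12} and \cite{CETWW} do not apply to the given
approximating algebras. These need not be simple, they may be finite
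dimensional, and the nuclear ones need not be related to the $\cZ$-stable
ones. (The non-simple results announced in \cite{OAI}, which we do not use,
leave the last two obstacles in place.) So new approximating algebras have to
be built. We keep the basic idea of \cite[Theorems 7.17 and 8.7]{FL}, which is
to cut $A$ down to smaller and smaller corners and pass to a limit in
$l^\infty(A)/c_0(A)$. Two changes shorten the argument.

The first concerns maps from the limit into finite dimensional algebras. By
the Hahn--Banach theorem, a completely positive map $B\to M_m$ approximately
extends along any sufficiently accurate approximate embedding $B\to C$
(Lemma \ref{Lext}). Hence the completely positive approximations of the given
algebras can be moved directly to the limit. This replaces Sections 5 and 6 of
\cite{FL} and the auxiliary tracial nuclear dimension of $\id_A$ in their
Section 7. It also replaces the second inductive system of their Section 8,
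together with the nuclearity theorem of \cite{BK} that is applied to it.

The second is that $A$ is trivially asymptotically tracially in the class of
simple infinite dimensional \CA s. Thus making the approximating algebras
simple is the same problem as merging two approximation hypotheses. One
recursion, which does not depend on the classes involved, solves both
(Theorem \ref{Tint}).

Some of the ingredients have other precedents. Approximate extension results
of the kind in Lemma \ref{Lext} appear in Kirchberg and Phillips
\cite[Section 1]{KP}. Proposition \ref{Probust} is an elementary counterpart
of results of Farah et al.\ \cite{Fetal}, who describe simplicity, nuclearity
and nuclear dimension by uniform families of existential formulas and show
that $\cZ$-stability is axiomatizable. Meeting countably many conditions one
at a time is the method behind their generic \CA s.

No result of \cite{FL}, \cite{KP} or \cite{Fetal} is assumed here. Besides
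standard facts, we quote only the two theorems of \cite{W12} and \cite{CETWW}.
They are used in the last step, as they are in \cite{FL}; see also
Remark \ref{Rnec}.

Section 2 lists the notation and the quoted results. Section 3 recalls the
definition of Fu and Lin and adapts it to corners. Section 4 treats properties
that pass along approximate embeddings. Section 5 contains the construction,
and Section 6 deduces the theorem.

\section{Preliminary}

\begin{nota}
Unital \CA s are nonzero, and ideals are closed and two-sided. We use the
abbreviations c.p., c.p.c.\ and u.c.p.\ for completely positive, completely
positive contractive and unital completely positive, and we put
$\phi^{(m)}=\phi\otimes\id_{M_m}$. We regard $A$ as the subalgebra of constant
sequences in $A_\infty=l^\infty(A)/c_0(A)$.

Cuntz subequivalence of positive elements is written $\lesssim$. If $f$ is a
projection, $b\ge0$ and $\|f-b\|<1$, then $f\lesssim b$, since $fbf$ is
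invertible in $fAf$. If $b_k\lesssim a_k$ and the $a_k$ are mutually
orthogonal elements of $\overline{aAa}$, then $b_1+\dots+b_l\lesssim a$.
\end{nota}

\begin{nota}
Let $\cG\subset B$ be finite and let $\dt>0$. A c.p.c.\ map $\phi:B\to C$ is
\emph{$(\cG,\dt)$-multiplicative} if $\|\phi(xy)-\phi(x)\phi(y)\|<\dt$ for
$x,y\in\cG$. It is a \emph{$(\cG,\dt)$-approximate embedding} if also
$\|\phi(x)\|>\|x\|-\dt$ for $x\in\cG$.

Let $B$ be unital. A statement holds for all \emph{sufficiently accurate}
$\phi:B\to C$ if there is a pair $(\cG,\dt)$ such that it holds for every
unital \CA\ $C$ and every u.c.p.\ $(\cG,\dt)$-approximate embedding
$\phi:B\to C$. The pair does not depend on $C$. Finitely many statements of
this kind hold simultaneously for all sufficiently accurate $\phi$.
\end{nota}

\begin{df}\label{Dnuc}
A \CA\ $B$ is \emph{nuclear} if, for each finite $X\subset B$ and $\ep>0$,
there are a finite dimensional \CA\ $F$ and c.p.c.\ maps $\theta:B\to F$ and
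$\psi:F\to B$ with
\begin{equation}\label{Ecpa}
\|\psi\theta(x)-x\|<\ep\qquad(x\in X).
\end{equation}
The condition $\dimnuc B\le n$ \cite{WZ} is defined in the same way, except
that $\psi$ need not be contractive. Instead $F=F_0\oplus\dots\oplus F_n$, and
each $\psi|_{F_i}$ is c.p.c.\ and has order zero (it preserves orthogonality
of positive elements).
\end{df}

We use the following standard facts.
\begin{enumerate}
\item[(F1)] A c.p.c.\ map from a separable nuclear \CA\ to a quotient $C/I$
lifts to a c.p.c.\ map into $C$ \cite[Theorem 3.10]{CE}.
\item[(F2)] A c.p.c.\ order zero map from a finite dimensional \CA\ to $C/I$
lifts to a c.p.c.\ order zero map into $C$ \cite[Proposition 1.2.4]{W09}.
\item[(F3)] $\cZ\cong\cZ^{\otimes\infty}$ \cite{JS}. A unital separable \CA\
$D$ is $\cZ$-stable, that is, $D\cong D\otimes\cZ$, if there is a unital
$*$-homomorphism $\cZ\to D_\infty\cap D'$ \cite[Theorem 2.2]{TW}.
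\end{enumerate}

The next theorem is needed only in Section 6.

\begin{thm}\label{TTW}
Let $D$ be a unital separable simple infinite dimensional \CA.
\begin{enumerate}
\item[\rm(1)] {\rm\cite[Corollary 7.3]{W12}} If $\dimnuc D<\infty$, then $D$ is
$\cZ$-stable.
\item[\rm(2)] {\rm\cite[Theorem B]{CETWW}} If $D$ is nuclear and $\cZ$-stable,
then $\dimnuc D\le1$.
\end{enumerate}
\end{thm}

\section{Asymptotic tracial approximation in corners}

\begin{df}[{\cite[Definition 3.1]{FL}}]\label{Data}
A unital simple \CA\ $A$ is \emph{asymptotically tracially in} a class $\cP$
of \CA s if the following holds. Given a finite set $\cF\subset A$, $\ep>0$
and $a\in A_+\setminus\{0\}$, one can find $B\in\cP$ and c.p.c.\ maps
$\alpha:A\to B$, $\beta_l:B\to A$ and $\gamma_l:A\to A$ ($l\in\N$) with
\begin{enumerate}
\item[(1)] $\|x-\gamma_l(x)-\beta_l\alpha(x)\|<\ep$ for $x\in\cF$ and $l\in\N$;
\item[(2)] $\alpha$ an $(\cF,\ep)$-approximate embedding;
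\item[(3)] $\|\beta_l(bc)-\beta_l(b)\beta_l(c)\|\to0$ and
$\|\beta_l(b)\|\to\|b\|$ for $b,c\in B$;
\item[(4)] $\gamma_l(1)\lesssim a$ for $l\in\N$.
\end{enumerate}
\end{df}

\begin{df}
We write $\cN$, $\cN_n$ and $\cC_\cZ$ for the classes of \CA s that are
nuclear, of nuclear dimension at most $n$, and $\cZ$-stable, respectively, and
we put $\cN_\cZ=\cN\cap\cC_\cZ$. A further subscript $s$ restricts a class to
its separable members, and $s,s$ restricts it to its separable simple members.
The class of unital simple infinite dimensional \CA s is denoted by $\cS$.

A class $\cP$ has \emph{property} (H) if $eBe\in\cP$ whenever $B\in\cP$ and
$e\in B$ is a nonzero projection.
\end{df}

The classes $\cS$, $\cN$, $\cN_n$ and $\cC_\cZ$ have property (H). This is
standard for $\cS$ and $\cN$, and for $\cN_n$ it is contained in
\cite[Proposition 2.5]{WZ}. For $\cC_\cZ$, note that a projection in
$B\otimes\cZ^{\otimes\infty}$ is close to, hence equivalent to, one of the
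form $e\otimes1$ with $e\in B\otimes\cZ^{\otimes m}$. The corner of the latter
has $\cZ^{\otimes\infty}$ as a tensor factor.

The following perturbation lemma is a variant of \cite[Proposition 3.8]{FL}.
What matters in it is that $(\cG,\dt)$ may be chosen after $B$ and the $b_y$.

\begin{lem}\label{Lcut}
Let $A$ be a unital simple \CA\ which is asymptotically tracially in a class
$\cP$ with property {\rm(H)}. Let $q\in A$ be a nonzero projection,
$Y\subset qAq$ a finite set, $\ep>0$ and $a\in A_+\setminus\{0\}$. Then there
are a unital $B\in\cP$ and elements $b_y\in B$ $(y\in Y)$ with the following
property. For each finite $\cG\subset B$ and $\dt>0$ there are a nonzero
projection $e\le q$ and a u.c.p.\ $(\cG,\dt)$-approximate embedding
$\beta:B\to eAe$ such that
\[
q-e\lesssim a,\qquad \|[e,y]\|<\ep,\qquad \|eye-\beta(b_y)\|<\ep\qquad(y\in Y).
\]
\end{lem}

\begin{proof}
We may assume that $Y$ consists of contractions and contains $q$. Apply
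Definition \ref{Data} to $Y$, a small $\eta>0$ and $a$, to get $B_0\in\cP$ and
$\alpha,\beta_l,\gamma_l$. By (2), $\alpha(q)$ has a nonzero spectral
projection $r\in B_0$ with $\|r-\alpha(q)\|\le2\eta$. Put $B=rB_0r$, $b_q=r$,
and $b_y=r\alpha(y)r$ for $y\ne q$. Since $qy=y=yq$, (2) gives
$\|b_y-\alpha(y)\|\le6\eta$.

From now on $l$ is large. By (3), $\beta_l(r)$ has a nonzero spectral
projection $f_l\in A$ with $\|f_l-\beta_l(r)\|\to0$. Let
$c_l=(f_l\beta_l(r))^{-1/2}$, computed in $f_lAf_l$. The maps
$\beta_l'=c_l\beta_l(\cdot)c_l:B\to f_lAf_l$ are u.c.p., and
$\beta_l'-\beta_l\to0$ pointwise on $B$ by (3). So they satisfy (3), and
\begin{equation}\label{Esplit}
\|y-\gamma_l(y)-\beta_l'(b_y)\|\le8\eta\qquad(y\in Y).
\end{equation}
Taking $y=q$ and compressing by $f_l$ gives
\[
\|f_l(1-q)f_l+f_l\gamma_l(q)f_l\|\le8\eta .
\]
Both summands are positive. By the Schwarz inequality,
$\gamma_l(y)\gamma_l(y)^*$ and $\gamma_l(y)^*\gamma_l(y)$ are at most
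$\gamma_l(q)$. Therefore
\begin{equation}\label{Esmall}
\|(1-q)f_l\|,\ \|f_l\gamma_l(y)\|,\ \|\gamma_l(y)f_l\|\ \le\ (8\eta)^{1/2}
\qquad(y\in Y).
\end{equation}

Write $s\approx t$ if $\|s-t\|$ is at most a universal constant times
$\eta^{1/2}$. By \eqref{Esmall}, $v=qf_l(f_lqf_l)^{-1/2}$ is a well defined
partial isometry with $v^*v=f_l$ and $v\approx f_l$. Put $e=vv^*\le q$ and
$\beta=v\beta_l'(\cdot)v^*$. Then \eqref{Esplit} and \eqref{Esmall} give
\[
ey\approx\beta(b_y)\approx ye\quad(y\in Y),\qquad
q-e\approx\gamma_l(q)\le\gamma_l(1)\lesssim a .
\]
The three required relations follow if $\eta$ is small enough, in terms of
$\ep$ alone. Given $(\cG,\dt)$, the map $\beta$ is a $(\cG,\dt)$-approximate
embedding once $l$ is large enough.
\end{proof}

\section{Properties passing along approximate embeddings}

\begin{lem}\label{Lcpt}
Let $B$ be a unital \CA\ and let $\ep>0$.
\begin{enumerate}
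\item[\rm(1)] If $B$ is simple and $X\subset B$ is finite, there is a pair
$(\cG,\dt)$ such that every $(\cG,\dt)$-multiplicative u.c.p.\ map on $B$ is
an $(X,\ep)$-approximate embedding.
\item[\rm(2)] If $E\subset M_m(B)$ is a finite dimensional subspace, then all
sufficiently accurate $\phi:B\to C$ satisfy
$\|y\|\le(1+\ep)\|\phi^{(m)}(y)\|$ for every $y\in E$.
\item[\rm(3)] If $F$ is finite dimensional and $\psi:F\to B$ is c.p.c.\ of
order zero, then for all sufficiently accurate $\phi:B\to C$ there is a
c.p.c.\ order zero map $\psi':F\to C$ with $\|\psi'-\phi\psi\|<\ep$.
\end{enumerate}
\end{lem}

\begin{proof}
If one of the statements fails, pick a counterexample
$\phi_\lambda:B\to C_\lambda$ for each pair $\lambda=(\cG,\dt)$. Let $\omega$
be an ultrafilter containing all tails of the directed set of pairs. The
$\phi_\lambda$ induce a unital $*$-homomorphism $\Phi$ from $B$ to the
ultraproduct $\prod_\omega C_\lambda$. It is injective: by simplicity in case
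(1), and by the choice of the $\phi_\lambda$ in the other cases. Hence
$\Phi^{(m)}$ is isometric, that is,
$\lim_\omega\|\phi_\lambda^{(m)}(y)\|=\|y\|$ for $y\in M_m(B)$. The maps are
contractions, so the convergence is uniform on compact sets. This is a
contradiction in cases (1) and (2). In case (3), lift $\Phi\psi$ by (F2) to
c.p.c.\ order zero maps $\psi_\lambda:F\to C_\lambda$. Then
$\lim_\omega\|\psi_\lambda-\phi_\lambda\psi\|=0$, again a contradiction.
\end{proof}

The next lemma is an approximate form of Arveson's extension theorem, and its
proof follows the usual proof of that theorem.

\begin{lem}\label{Lext}
Let $B$ be a unital \CA, $F$ a finite dimensional \CA\ and $\theta:B\to F$ a
c.p.c.\ map. Let $X\subset B$ be finite and let $\ep>0$. For all sufficiently
accurate $\phi:B\to C$ there is a c.p.c.\ map $\theta':C\to F$ with
$\|\theta'\phi(x)-\theta(x)\|<\ep$ for $x\in X$.
\end{lem}

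\begin{proof}
Since $F$ is the range of a conditional expectation on a matrix algebra, we
may assume that $F=M_m$. We may also assume that $X$ consists of contractions
and contains $1$. For any unital \CA\ $B$, the formula
\begin{equation}\label{Echoi}
\theta(b)_{ij}=t(b\otimes e_{ij})
\end{equation}
is a bijection between c.p.\ maps $\theta:B\to M_m$ and positive functionals
$t$ on $M_m(B)$ \cite[Proposition 1.5.14]{BO}. For our $\theta$ we have
$\|t\|=t(1)\le m$.

Let $\eta=\ep/(3m^2)$ and $E=M_m(\operatorname{span}(X\cup X^*))$. Let $\phi$
satisfy Lemma \ref{Lcpt}(2) for $E$ and $\eta$. Then
$\phi^{(m)}(y)\mapsto t(y)$ is a well defined self-adjoint functional on
$\phi^{(m)}(E)$ of norm at most $(1+\eta)t(1)$. Extend it to a self-adjoint
functional $g$ on $M_m(C)$ of the same norm, with Jordan decomposition
$g=g_+-g_-$. As $g(1)=t(1)$,
\[
2\|g_-\|=\|g\|-g(1)\le\eta m .
\]
Let $\theta'':C\to M_m$ be the c.p.\ map that corresponds to $g_+$ under
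\eqref{Echoi}. For $x\in X$, the $(i,j)$ entry of $\theta''\phi(x)-\theta(x)$
is $g_-(\phi(x)\otimes e_{ij})$. So $\|\theta''\phi(x)-\theta(x)\|\le\eta m^2$.
Taking $x=1$ shows that $\|\theta''\|\le1+\eta m^2$. The map
$\theta'=\theta''/(1+\eta m^2)$ is c.p.c., and its error on $X$ is at most
$2\eta m^2<\ep$.
\end{proof}

\begin{df}\label{Drobust}
A class $\cP$ is \emph{robust} if there are conditions $R_j(C,X)$ ($j\in\N$),
on a unital \CA\ $C$ and a finite set $X\subset C$, with the following two
properties.
\begin{enumerate}
\item[(R1)] If $B\in\cP$ is unital, $X\subset B$ is finite and $j\in\N$, then
$R_j(C,\phi(X))$ holds for all sufficiently accurate $\phi:B\to C$.
\item[(R2)] Let $D$ be unital and separable, and let $X_j\subset D$ be finite
sets with $\dist(d,X_j)\to0$ for every $d\in D$. If $R_j(D,X_j)$ holds for all
$j$, then $D\in\cP$.
\end{enumerate}
\end{df}

\begin{prop}\label{Probust}
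The classes $\cS$, $\cN_n$, $\cN$ and $\cC_\cZ$ are robust.
\end{prop}

\begin{proof}
\emph{The class $\cS$.} Let $R_j(C,X)$ say that $\dim C\ge j$ and that
$\|x+I\|>\|x\|-1/j$ for all $x\in X$ and all ideals $I\ne C$. In the situation
of (R2), $D$ is infinite dimensional and every quotient map onto a nonzero
quotient is isometric, so $D\in\cS$. For (R1), Lemma \ref{Lcpt}(2) makes
$\phi$ injective on a given $j$-dimensional subspace of $B$. The composition
of $\phi$ with $C\to C/I$ is u.c.p.\ and at least as multiplicative as $\phi$.
So Lemma \ref{Lcpt}(1) gives
$\|\phi(x)+I\|>\|x\|-1/j\ge\|\phi(x)\|-1/j$ for $x\in X$.

\emph{The classes $\cN_n$ and $\cN$.} Let $R_j(C,X)$ say that $C$ has maps
$\theta,\psi$ of the relevant kind in Definition \ref{Dnuc} which satisfy
\eqref{Ecpa} with $\ep=1/j$. For $\cN$, read $n=0$ in the estimates that
follow. Since $\|\psi\theta\|\le n+1$, (R2) holds. For (R1), take
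$F,\theta,\psi$ witnessing $R_j(B,X)$, and let $\eta>0$. For sufficiently
accurate $\phi$, Lemma \ref{Lext} gives a c.p.c.\ map $\theta':C\to F$ with
$\|\theta'\phi(x)-\theta(x)\|<\eta$ on $X$. There is also a map $\psi':F\to C$
of the relevant kind with $\|\psi'-\phi\psi\|\le(n+1)\eta$. Indeed, for $\cN$
take $\psi'=\phi\psi$, and for $\cN_n$ apply Lemma \ref{Lcpt}(3) to each
$\psi|_{F_i}$. For $x\in X$,
\[
\|\psi'\theta'\phi(x)-\phi(x)\|\le(n+1)\eta(1+\|x\|)+\|\psi\theta(x)-x\|,
\]
and this is less than $1/j$ if $\eta$ was chosen small enough.

\emph{The class $\cC_\cZ$.} Fix a dense sequence $z_1,z_2,\dots$ in $\cZ$. Let
$R_j(C,X)$ say that there is a $(\{z_1,\dots,z_j\},1/j)$-multiplicative u.c.p.\
map $\rho:\cZ\to C$ with $\|[\rho(z_i),x]\|<1/j$ for $i\le j$ and $x\in X$. In
the situation of (R2), these maps induce a unital $*$-homomorphism
$\cZ\to D_\infty\cap D'$, and (F3) applies. For (R1), use
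$B\cong B\otimes\cZ^{\otimes\infty}$ to find a unital $*$-homomorphism
$\rho_0:\cZ\to B$ with $\|[\rho_0(z_i),x]\|<1/(3j)$ for $i\le j$ and $x\in X$.
Then $\rho=\phi\rho_0$ works whenever $\phi$ is
$(X\cup\{\rho_0(z_1),\dots,\rho_0(z_j)\},1/(3j))$-multiplicative.
\end{proof}

\section{A limit of corners}

\begin{thm}\label{Tint}
Let $(\cP_i)_{i\in J}$ be a finite or countable family of robust classes with
property {\rm(H)}, one of which is contained in $\cN$. Let $A$ be a unital
separable simple infinite dimensional \CA\ which is asymptotically tracially in
each $\cP_i$. Then $A$ is asymptotically tracially in the class of unital
separable members of $\bigcap_{i\in J}\cP_i$.
\end{thm}

\begin{proof}
Let $\cF\subset A$ be finite, let $\ep>0$ and let $a\in A_+\setminus\{0\}$.
Fix a dense sequence $x_1,x_2,\dots$ in $A$. The algebra $\overline{aAa}$ is
infinite dimensional, so it contains mutually orthogonal nonzero positive
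elements $a_1,a_2,\dots$. Let $R^i_j$ be the conditions that belong to
$\cP_i$, and fix a bijection $k\mapsto(i(k),j(k))$ from $\N$ onto $J\times\N$.

\medskip\noindent
\emph{Step 1: the corners.} Put $p_0=1$. By Lemma \ref{Lcpt}(1), choose a
finite set $Y_0\supset\cF$ in $A$ and $0<\dt_0<\min\{1/4,\ep/2\}$ such that
every $(Y_0,\dt_0)$-multiplicative u.c.p.\ map on $A$ is an
$(\cF,\ep)$-approximate embedding. For $k\ge1$ we choose a nonzero projection
$p_k\le p_{k-1}$, finite sets $X_k,Y_k\subset p_kAp_k$ and $\dt_k>0$ such that
\begin{enumerate}
\item[(a)] $p_{k-1}-p_k\lesssim a_k$, and every $y\in Y_{k-1}$ satisfies
$\|[p_k,y]\|<\dt_{k-1}$ and $\dist(p_kyp_k,X_k)<\dt_{k-1}$;
\item[(b)] $Y_k\supset p_k(Y_{k-1}\cup\{x_k\})p_k$ and $\dt_k\le\dt_{k-1}/2$;
\item[(c)] $R^{i(k)}_{j(k)}(C,\phi(X_k))$ holds for every
$(Y_k,\dt_k)$-multiplicative u.c.p.\ map $\phi:p_kAp_k\to C$.
\end{enumerate}
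To do so, apply Lemma \ref{Lcut} to $\cP_{i(k)}$, $p_{k-1}$, $Y_{k-1}$,
$\dt_{k-1}$ and $a_k$. It gives a unital $B\in\cP_{i(k)}$ and a finite set
$X=\{b_y:y\in Y_{k-1}\}$. Let $(\cG,\dt)$ be the pair that (R1) provides for
$B$, $X$ and $j(k)$. The lemma then gives $p_k$ and a u.c.p.\
$(\cG,\dt/2)$-approximate embedding $\beta:B\to p_kAp_k$ such that (a) holds
with $X_k=\beta(X)$. The algebra $p_kAp_k$ is simple. So by
Lemma \ref{Lcpt}(1) we can choose $Y_k$ and $\dt_k$ as in (b) such that every
$\phi$ as in (c) is a $(\beta(\cG),\dt/2)$-approximate embedding. Then
$\phi\beta$ is a $(\cG,\dt)$-approximate embedding, and (c) follows.

\medskip\noindent
\emph{Step 2: the limit.} For projections $f\le e$ and any $y$ one has
\[
\|[f,y]\|=\max\{\|(1-f)yf\|,\|fy(1-f)\|\},\qquad
(1-f)yf=(1-e)yef+(1-f)(eye)f .
\]
Using the second identity for $y$ and for $y^*$, we get
$\|[f,y]\|\le\|[e,y]\|+\|[f,eye]\|$. By (a), (b) and induction on $l-k$,
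\begin{equation}\label{Ecomm}
\|[p_l,y]\|\le\dt_k+\dots+\dt_{l-1}<2\dt_k\qquad(y\in Y_k,\ l>k\ge0).
\end{equation}
Let $p\in A_\infty$ be the nonzero projection given by the sequence $(p_l)$.
Define
\[
\alpha(x)=pxp\quad(x\in A),\qquad D=\overline{\alpha(A)}\subset A_\infty .
\]
Since $p\le p_k$, we have $\alpha(p_kxp_k)=\alpha(x)$ for all $x$ and $k$. By
\eqref{Ecomm},
\begin{equation}\label{Emult}
\|\alpha(yz)-\alpha(y)\alpha(z)\|=\|py(1-p)zp\|\le4\dt_k^2<\dt_k
\qquad(y,z\in Y_k,\ k\ge0).
\end{equation}
By (b), $p_kx_sp_k\in Y_k$ for $s\le k$. Hence $\alpha(x_s)\alpha(x_t)$ lies
within $\dt_k$ of $\alpha(A)$ for all $k\ge s,t$, and so it belongs to $D$.
Thus the closed self-adjoint subspace $D$ is a separable \CA, with unit $p$.

By \eqref{Emult}, the restriction $\alpha:p_kAp_k\to D$ is a
$(Y_k,\dt_k)$-multiplicative u.c.p.\ map. So (c) shows that
$R^{i(k)}_{j(k)}(D,\alpha(X_k))$ holds for all $k\ge1$. By (a),
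$\dist(\alpha(x_s),\alpha(X_k))<\dt_{k-1}$ for $s<k$, and therefore
$\dist(d,\alpha(X_k))\to0$ for every $d\in D$. For fixed $i$, the index $k$
that corresponds to $(i,j)$ tends to infinity with $j$. Hence (R2) gives
$D\in\cP_i$ for every $i\in J$.

\medskip\noindent
\emph{Step 3: the maps.} In particular $D$ is nuclear. By (F1), the inclusion
$D\subset A_\infty$ lifts to a sequence of c.p.c.\ maps $\beta_l:D\to A$. They
are asymptotically multiplicative, and
\begin{equation}\label{Elift}
\|\beta_l\alpha(x)-p_lxp_l\|\to0\qquad(x\in A).
\end{equation}
Put $\gamma_l(x)=(1-p_l)x(1-p_l)$. We check the four conditions of
Definition \ref{Data}, with $D$ in place of $B$.

For $x\in\cF$, \eqref{Ecomm} gives
$\|x-\gamma_l(x)-p_lxp_l\|=\|[p_l,x]\|<2\dt_0<\ep$. By \eqref{Elift},
condition (1) holds after finitely many $l$ are discarded. Condition (2)
follows from \eqref{Emult} and the choice of $(Y_0,\dt_0)$. For $x\in A$ the
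sequence $\|p_lxp_l\|$ is decreasing, so it converges to $\|\alpha(x)\|$. By
\eqref{Elift} and density, $\|\beta_l(d)\|\to\|d\|$ for all $d\in D$, which
gives (3). Finally, (a) gives
$\gamma_l(1)=\sum_{k=1}^l(p_{k-1}-p_k)\lesssim a$, which is (4).
\end{proof}

\section{Simple \CA s asymptotically tracially in $\cN_n$ or in $\cN_\cZ$}

The equivalence of (1)--(4) below is \cite[Theorem 9.3]{FL}. Conditions (5)
and (6) place no separability restriction on the approximating algebras.

\begin{thm}\label{Tmain}
For a unital separable simple infinite dimensional \CA\ $A$, these conditions
are equivalent:
\begin{enumerate}
\item[\rm(1)] for some $n\ge0$, $A$ is asymptotically tracially in $\cN_n$;
\item[\rm(2)] for some $n\ge0$, $A$ is asymptotically tracially in $\cN_{n,s,s}$;
\item[\rm(3)] $A$ is asymptotically tracially in $\cN_{\cZ,s,s}$;
\item[\rm(4)] $A$ is asymptotically tracially in each of $\cN$ and $\cC_{\cZ,s}$;
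\item[\rm(5)] $A$ is asymptotically tracially in $\cN_\cZ$;
\item[\rm(6)] $A$ is asymptotically tracially in each of $\cN$ and $\cC_\cZ$.
\end{enumerate}
Moreover, {\rm(1)} and {\rm(2)} hold for the same values of $n$, and if they
hold at all, then they hold for $n=1$.
\end{thm}

\begin{proof}
The implications (2)$\Rightarrow$(1), (3)$\Rightarrow$(4)$\Rightarrow$(6) and
(3)$\Rightarrow$(5)$\Rightarrow$(6) come from inclusions of classes. Note that
$A$ is asymptotically tracially in $\cS$: take $B=A$, $\alpha=\beta_l=\id_A$
and $\gamma_l=0$. The classes $\cS$, $\cN_n$, $\cN$ and $\cC_\cZ$ have property
(H), and they are robust by Proposition \ref{Probust}.

Assume (1). By Theorem \ref{Tint} for $\cN_n$ and $\cS$, the approximating
algebras can be taken unital, separable, simple, infinite dimensional and of
nuclear dimension at most $n$. This gives (2) with the same $n$, and it gives
(3) by Theorem \ref{TTW}(1).

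Assume (6). By Theorem \ref{Tint} for $\cN$, $\cC_\cZ$ and $\cS$, the
approximating algebras can be taken unital, separable, simple, infinite
dimensional, nuclear and $\cZ$-stable. By Theorem \ref{TTW}(2), this gives (1)
with $n=1$.
\end{proof}

\begin{rem}\label{Rnec}
Suppose that the only projections in $A$ are $0$ and $1$. In the proof of
Theorem \ref{Tint} we then have $p_k=1$ for all $k$, so $D=A$. Thus (1) says
that $\dimnuc A<\infty$, and (3) says that $A$ is nuclear and $\cZ$-stable. Any
proof of Theorem \ref{Tmain} therefore has to quote or reprove
Theorem \ref{TTW} for such algebras.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BK} B. Blackadar and E. Kirchberg, \emph{Generalized inductive limits
of finite-dimensional $C^*$-algebras}, Math. Ann. 307 (1997), 343--380.

\bibitem{BO} N. P. Brown and N. Ozawa, \emph{$C^*$-algebras and
finite-dimensional approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

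\bibitem{CETWW} J. Castillejos, S. Evington, A. Tikuisis, S. White and
W. Winter, \emph{Nuclear dimension of simple $C^*$-algebras}, Invent. Math. 224
(2021), 245--290.

\bibitem{CE} M.-D. Choi and E. G. Effros, \emph{The completely positive lifting
problem for $C^*$-algebras}, Ann. of Math. 104 (1976), 585--608.

\bibitem{FF} Q. Fan and X. Fang, \emph{Comparison properties of asymptotically
tracially approximation $C^*$-algebras}, arXiv:2101.09881.

\bibitem{FW} Q. Fan and Y. Wu, \emph{Some properties for asymptotically
tracially approximation of $C^*$-algebras}, arXiv:2310.04718.

\bibitem{Fetal} I. Farah, B. Hart, M. Lupini, L. Robert, A. Tikuisis,
A. Vignati and W. Winter, \emph{Model theory of $C^*$-algebras}, Mem. Amer.
Math. Soc. 271 (2021), no. 1324; arXiv:1602.08072.

\bibitem{FL} X. Fu and H. Lin, \emph{Tracial approximation in simple
$C^*$-algebras}, arXiv:2004.10901. Numbering refers to the version of April 2020.

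\bibitem{JS} X. Jiang and H. Su, \emph{On a simple unital projectionless
$C^*$-algebra}, Amer. J. Math. 121 (1999), 359--413.

\bibitem{KP} E. Kirchberg and N. C. Phillips, \emph{Embedding of exact
$C^*$-algebras in the Cuntz algebra $\mathcal O_2$}, J. Reine Angew. Math. 525
(2000), 17--53.

\bibitem{Lin} H. Lin, \emph{Tracially AF $C^*$-algebras}, Trans. Amer. Math.
Soc. 353 (2001), 693--722.

\bibitem{OAI} OpenAI, \emph{Nuclear dimension and Jiang--Su stability without
elementary subquotients}, preprint, September 2026, github.com/openai/math.

\bibitem{TW} A. S. Toms and W. Winter, \emph{Strongly self-absorbing
$C^*$-algebras}, Trans. Amer. Math. Soc. 359 (2007), 3999--4029.

\bibitem{W09} W. Winter, \emph{Covering dimension for nuclear $C^*$-algebras
II}, Trans. Amer. Math. Soc. 361 (2009), 4143--4167.

\bibitem{W12} W. Winter, \emph{Nuclear dimension and $\cZ$-stability of pure
$C^*$-algebras}, Invent. Math. 187 (2012), 259--342.

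\bibitem{WZ} W. Winter and J. Zacharias, \emph{The nuclear dimension of
$C^*$-algebras}, Adv. Math. 224 (2010), 461--498.

\end{thebibliography}

\end{document}
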